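\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts}
\usepackage{times}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Counting $2\times2$ integer matrices with a prescribed eigenvalue by averaging greatest common divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many $2\times2$ matrices with integer entries between $-k$ and $k$ have a given integer as an eigenvalue? Martin and Wong answered this question with an asymptotic formula that is uniform in the eigenvalue. We give a short, self-contained proof of their theorem, with the same error term and the same uniformity. The only arithmetic estimate it needs is the mean value of the greatest common divisor over a rectangle.
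\end{abstract}

\maketitle

\section{Introduction}

A matrix of randomly chosen integers seldom has an integer eigenvalue. How seldom, and which integers are the most likely to occur? For $2\times2$ matrices with uniformly distributed entries, both questions were settled by Martin and Wong \cite{MW}. Our aim is to reach their answer by a simpler route.

Given integers $k\ge1$ and $\lambda$, write $\M_2^\lambda(k)$ for the set of $2\times2$ matrices with entries in $\{-k,\dots,k\}$ that have $\lambda$ as an eigenvalue. All implied constants in this paper are absolute, and $0\log0$ means~$0$.

\begin{theorem}[Martin and Wong]
Let $V$ be the even function on $[-2,2]$ for which
\begin{equation}
V(\delta)=\begin{cases}
4-2\delta-\delta^2+\delta^2\log(\delta+1)+2(\delta-1)\log|\delta-1|, &\text{if }0\le\delta\le\sqrt2,\\
\delta^2-2\delta-(\delta^2-2\delta+2)\log(\delta-1), &\text{if }\sqrt2<\delta\le2.
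\end{cases}
\label{V}
\end{equation}
Uniformly for integers $k\ge1$ and $|\lambda|\le2k$, we have
\[
|\M_2^\lambda(k)|=\frac{24V(\lambda/k)}{\pi^2}k^2\log k+O(k^2).
\]
For $|\lambda|>2k$, the set $\M_2^\lambda(k)$ is empty.
\label{main}
\end{theorem}

This is Theorem~1 of \cite{MW}, with the first three branches of $V$ written as one.

The proof rests on one observation. The second row of the singular matrix $\lambda I-M$ is, apart from trivial cases, some multiple $s$ of the first. If we fix the first row, then the admissible $s$ are the points of an arithmetic progression that lie in an interval, and the density of the progression is the greatest common divisor of that row. If instead we fix $s$, then the bounds on the entries confine the first row to a \emph{rectangle}. The number of matrices is therefore essentially an integral over $s$ of sums of greatest common divisors over rectangles, and one estimate handles all of these sums at once. The argument also shows that
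\begin{equation}
V(\delta)=\frac12\int_{\delta-1}^{\delta+1}\int_{\delta-1}^{\delta+1}\log^+\frac1{|xy|}\,dx\,dy,
\qquad\text{where }\log^+t=\max\{0,\log t\}.
\label{V integral}
\end{equation}

The reduction to singular matrices and the use of their symmetries come from \cite{MW}. From there, Martin and Wong parametrize the matrices by four integers, remove a coprimality condition by M\"obius inversion, and arrive at a sum of piecewise rational functions. Most of their work goes into estimating this sum in four separate cases for $\delta=\lambda/k$, with a further lemma to keep the error uniform near $\delta=1$. Here the parametrization and that sum do not arise. Every error term is disposed of without distinguishing any ranges of $\delta$, and the branches of \eqref{V} appear only when we substitute into an exact formula at the end. Martin and Wong also point out that the theorem can be derived from Katznelson's count of singular integer matrices in convex bodies \cite{K}; we do not use that result.

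The case $\lambda=0$ has a literature of its own. Ayyad, Cochrane, and Zheng \cite{ACZ} obtained a second main term and a power saving in that case. The argument closest to ours is that of Afifurrahman \cite[Section~4]{A}, who treats $\lambda=0$ by fixing two entries $d_1<d_2$ and summing $\gcd(d_1,d_2)/d_2$. For general $\lambda$ the weight $1/d_2$ must be replaced by a piecewise function of both entries and of $\delta$. What we add is the slicing of this weight into rectangles, which makes it unnecessary to compute the weight at all, together with the evaluation of $V$ through \eqref{V integral}.

\section{Preliminaries about greatest common divisors}

By a rectangle we mean a product of two intervals, which may be empty or degenerate. For a bounded rectangle $R$, let
\[
\Sigma(R)=\sum_{\substack{(x,b)\in R\cap\Z^2\\(x,b)\ne(0,0)}}\gcd(x,b).
\]
The study of this sum over a square goes back to Ces\`aro \cite{C}; see also Diaconis and Erd\H os \cite{DE}. The standard argument works equally well for rectangles.

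\begin{lemma}
For every rectangle $R\subseteq[-3,3]^2$ and every $k\ge1$,
\[
\Sigma(kR)=\frac6{\pi^2}\area(R)\,k^2\log k+O(k^2).
\]
\label{gcd}
\end{lemma}

\begin{proof}
An interval of length $L$ contains $L/d+O(1)$ multiples of $d$. Hence the number of nonzero points of $d\Z^2$ in $kR$ is $\area(R)k^2/d^2+O(k/d)$ for $d\le3k$, and it is $0$ for $d>3k$. Since Euler's function satisfies $\sum_{d\mid n}\phi(d)=n$ and $\phi(d)\le d$, we get
\[
\Sigma(kR)=\sum_{d\le3k}\phi(d)\bigg(\area(R)\frac{k^2}{d^2}+O\Big(\frac kd\Big)\bigg)
=\area(R)\,k^2\sum_{d\le3k}\frac{\phi(d)}{d^2}+O(k^2).
\]
Finally, the identities $\phi(d)=\sum_{mn=d}m\mu(n)$ and $\sum_{n\ge1}\mu(n)/n^2=6/\pi^2$ give
\[
\sum_{d\le3k}\frac{\phi(d)}{d^2}=\sum_{m\le3k}\frac1m\sum_{n\le3k/m}\frac{\mu(n)}{n^2}
=\sum_{m\le3k}\frac1m\bigg(\frac6{\pi^2}+O\Big(\frac mk\Big)\bigg)=\frac6{\pi^2}\log k+O(1).
\qedhere
\]
\end{proof}

\section{Enumeration of matrices with a given eigenvalue}

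Put $\delta=\lambda/k$ and $J=[\delta-1,\delta+1]$. The map $M\mapsto\lambda I-M$ identifies $\M_2^\lambda(k)$ with the set of integer matrices
\begin{equation}
\begin{pmatrix}x&b\\c&y\end{pmatrix}
\qquad\text{with}\qquad xy=bc,\quad x,y\in kJ,\quad b,c\in[-k,k].
\label{singular}
\end{equation}
When $(c,y)=s(x,b)$ with $s>0$, the bounds in \eqref{singular} say exactly that $(x,b)\in kR_s$, where $R_s$ is the rectangle
\[
R_s=\big(J\cap[-1/s,1/s]\big)\times\big([-1,1]\cap s^{-1}J\big).
\]

\begin{lemma}
We have $\displaystyle|\M_2^\lambda(k)|=4\int_0^1\Sigma(kR_s)\,ds+O(k^2)$.
\label{slicing}
\end{lemma}

\begin{proof}
Each row of a matrix \eqref{singular} has at most $(2k+1)^2$ possible values. At a cost of $O(k^2)$ we may thus discard the matrices whose first row vanishes, so that $(c,y)=s(x,b)$ for a unique real number $s$, and then discard those with $s\in\{-1,0,1\}$. The two involutions
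\[
\begin{pmatrix}x&b\\c&y\end{pmatrix}\mapsto\begin{pmatrix}x&-b\\-c&y\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}x&b\\c&y\end{pmatrix}\mapsto\begin{pmatrix}y&c\\b&x\end{pmatrix}
\]
permute the remaining matrices, replacing $s$ by $-s$ and by $1/s$ respectively. So exactly a quarter of these matrices have $0<s<1$.

To count that quarter, fix a first row $(x,b)\ne(0,0)$. The set $\{s\in(0,1):(x,b)\in kR_s\}$ is an interval, because the conditions $sx\in[-k,k]$ and $sb\in kJ$ are linear inequalities in $s$. Call its length $L(x,b)$. The vector $s(x,b)$ is integral precisely when $s$ is an integer multiple of $1/\gcd(x,b)$, so there are $\gcd(x,b)L(x,b)+O(1)$ choices for the second row. Summing over the $O(k^2)$ first rows gives an error of $O(k^2)$ and the main term
\[
\sum_{(x,b)\ne(0,0)}\gcd(x,b)L(x,b)=\int_0^1\Sigma(kR_s)\,ds,
\]
where we have written $L(x,b)$ as the integral of an indicator function and exchanged this integral with the finite sum.
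\end{proof}

All that is left is an exact computation, which we postpone to the next section.

\begin{proposition}
For $|\delta|\le2$, we have $\displaystyle\int_0^1\area(R_s)\,ds=V(\delta)$.
\label{area}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}, given Proposition~\ref{area}]
If $|\lambda|>2k$, then the bounds in \eqref{singular} force $|xy|>k^2\ge|bc|$, and there are no solutions. If $|\lambda|\le2k$, then every $R_s$ lies in $[-3,3]^2$. Lemmas~\ref{gcd} and~\ref{slicing} therefore yield
\[
|\M_2^\lambda(k)|=\frac{24}{\pi^2}k^2\log k\int_0^1\area(R_s)\,ds+O(k^2)
=\frac{24V(\delta)}{\pi^2}k^2\log k+O(k^2).
\qedhere
\]
\end{proof}

\section{Proving the area formula}

\begin{proof}[Proof of Proposition~\ref{area}]
Let $\ell(r)$ be the length of $J\cap[-r,r]$, so that $\area(R_s)=\ell(1/s)\ell(s)/s$. The product $\ell(1/s)\ell(s)$ is unchanged by $s\mapsto1/s$, and it is the area of the set of $(x,y)\in J^2$ with $|y|\le s\le1/|x|$. Integrating first with respect to $s$, we find that
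\begin{equation}
\int_0^1\area(R_s)\,ds=\frac12\int_0^\infty\ell(1/s)\ell(s)\,\frac{ds}s=\frac12\iint_{J^2}\log^+\frac1{|xy|}\,dx\,dy.
\label{Fubini}
\end{equation}

The function $G(t)=\int_0^t\log^+(1/w)\,dw$ equals $t(1-\log t)$ for $0\le t\le1$ and equals $1$ for $t\ge1$. Thus for $u,v>0$,
\begin{equation}
\int_0^u\int_0^v\log^+\frac1{|xy|}\,dy\,dx=\int_0^u\frac{G(vx)}x\,dx=F(uv),
\label{corner}
\end{equation}
where
\[
F(t)=\int_0^t\frac{G(w)}w\,dw=\begin{cases}t(2-\log t),&\text{if }0\le t\le1,\\2+\log t,&\text{if }t\ge1.\end{cases}
\]
Extend $F$ to an odd function. The left side of \eqref{corner} is odd in each of $u$ and $v$, so it equals $F(uv)$ for all real $u$ and $v$. Evaluating at the four corners of $J^2$ shows that \eqref{Fubini} equals
\[
\tfrac12F\big((\delta+1)^2\big)+\tfrac12F\big((\delta-1)^2\big)-F(\delta^2-1).
\]
This expression is even in $\delta$, and for $0\le\delta\le2$ it is
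\[
1+\log(\delta+1)+(\delta-1)^2\big(1-\log|\delta-1|\big)-
\begin{cases}
(\delta^2-1)\big(2-\log|\delta^2-1|\big),&\text{if }\delta\le\sqrt2,\\
2+\log(\delta^2-1),&\text{if }\delta>\sqrt2.
\end{cases}
\]
Writing $\log|\delta^2-1|=\log(\delta+1)+\log|\delta-1|$ and collecting terms gives \eqref{V}.
\end{proof}

This completes the proof of Theorem~\ref{main}, and of the identity \eqref{V integral}.

\begin{remark}
Martin and Wong also computed the density $W$ of the real eigenvalues of a matrix with independent entries uniform on $[-1,1]$, and found that it is not proportional to $V$. The coordinates used above show why. The map
\[
(\delta,x,b,s)\mapsto\delta I-\begin{pmatrix}x&b\\sx&sb\end{pmatrix}
\]
covers each real matrix with nonzero upper right entry once for each of its distinct real eigenvalues, and its Jacobian has absolute value $|x+sb|$. Substitute $y=sb$, integrate $ds/|s|$ over $|y|\le|s|\le1/|x|$, and divide by the volume $16$ of the cube of matrices. The result is
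\[
W(\delta)=\frac18\iint_{J^2}|x+y|\log^+\frac1{|xy|}\,dx\,dy.
\]
Up to a constant, this differs from \eqref{V integral} only by the factor $|x+y|$, which is the distance between the two eigenvalues. Such Jacobian factors are familiar from the Gaussian setting \cite{EKS}.
\end{remark}

\end{document}
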